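# Quadruple points below index 5, without cyclotomicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi, Jones, Morrison and Snyder showed that the two quadruple point weeds in the classification of subfactors of index less than 5 contain only the 3311 Goodman-de la Harpe-Jones subfactor and its dual. Their proof relies on bounds for cyclotomic integers and on a computer calculation. We give a short proof, valid at every index, which can be checked by hand. The principal graph must be $nn11$, and its kernel shows that $n+1$ divides the global dimension. This forces $n=3$. Uniqueness follows from the action of an invertible bimodule on one 4-by-4 matrix.

## 1. Introduction

The four papers [MS12, MPPS12, IJMS12, PT12] together establish the following classification.

**Theorem 1.1.** *Apart from Temperley-Lieb, ten subfactor planar algebras have index strictly between 4 and 5. They are the Haagerup, extended Haagerup, Asaeda-Haagerup and 3311 planar algebras, their duals, and the two complex conjugate 2221 planar algebras.*

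The third paper, [IJMS12], treats two families of graphs with a quadruple point. We reprove its three theorems on these families, without using any of its results.

Let $\mathcal Q^\bullet$ be the following graph, with initial vertex $1$ and with $A$ at depth $n=3$.

```
                          C1
                          |
1 --- X --- ... --- B --- A --- D --- Y
                          |
                          C2
```

In a *translated extension* of $\mathcal Q^\bullet$, the depth $n$ of $A$ is any odd number $n\ge3$, and the graph may continue beyond $Y$ in any way, finite or infinite. The weeds $\mathcal Q$ and $\mathcal Q'$ are pairs of copies of $\mathcal Q^\bullet$. The vertices $C_1,C_2$ are dual to each other in $\mathcal Q$ and self-dual in $\mathcal Q'$. We write $nn11$ for the star with arms of lengths $n,n,1,1$, based at the end of a long arm.

**Theorem 1.2** ([IJMS12, Theorem 1.4]). *If the principal graph of a subfactor of arbitrary index is a translated extension of $\mathcal Q^\bullet$, then both its principal graphs are 3311 and its index is $3+\sqrt3$.*

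The original proof shows that the index is the squared norm of $nn11$, and then that this number is not cyclotomic for $n\ge5$. The second step needs the bounds of [CMS11], an argument with Salem numbers, and a computer calculation from [PT12]. The survey [JMS14] follows the same route. Bigelow and Penneys [BP14] observed that Popa's stability theorem [Pop95] simplifies the problem. That theorem forces the graphs to be finite stars, but does not bound $n$.

We keep the first idea of [IJMS12], that the connection forces $\dim B=\dim D$, and shorten its proof. One inequality then determines the whole graph. To bound $n$ we use Ostrik's theorem that the formal codegrees of any fusion category divide its global dimension [Ost15]. Formal codegrees were used against candidate principal graphs in [AMP23]. The new point here is that the eigenvalue zero supplies a rational divisor that grows with $n$, so that all $n$ are handled at once.

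**Theorem 1.3** ([IJMS12, Theorem 1.3]). *No translated extension of $\mathcal Q$ is the principal graph pair of a subfactor.*

This was proved with quadratic tangles and the jellyfish algorithm in [IJMS12], and with chirality in [Pen15]. We deduce it from Theorem 1.2 by decomposing two tensor products.

**Theorem 1.4** ([IJMS12, Theorem 1.5]). *Exactly two subfactor planar algebras have principal graph 3311: that of the Goodman-de la Harpe-Jones (GHJ) subfactor, and its dual.*

By [Pop90] the same count holds for hyperfinite subfactors. In [IJMS12] the theorem is attributed to unpublished work of Rehren. It is proved there by parametrizing all connections on 3311 and expressing rotational eigenvalues in terms of the parameter. Our argument needs neither step. It also recovers Kawahigashi's result that the GHJ subfactor is not self-dual [Kaw95].

Theorem 1.1 follows from these theorems just as in [IJMS12]. By [MS12, MPPS12], the graphs not belonging to $\mathcal Q$ or $\mathcal Q'$ are translates of finitely many vines. By [PT12], the vines yield only the Haagerup, extended Haagerup, Asaeda-Haagerup and 2221 graphs. Their planar algebras are determined in [AH99, BMPS12, Izu01, Han11]. We do not reprove these other parts of the classification.

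We assume familiarity with bimodules and with Ocneanu's connections [Ocn88, EK98]. Beyond that, the proofs of Theorems 1.2–1.4 quote only Ostrik's theorem and the existence of the GHJ subfactor.

## 2. Connections

In this section we show that both principal graphs are $nn11$.

Let $N\subset M$ be a subfactor whose principal graph $\Gamma$ is a translated extension of $\mathcal Q^\bullet$. Let $X$ be the generating $N$-$M$ bimodule, and write tensor products by juxtaposition. The index is $\delta^2$, where $\delta=\dim X$. At each vertex $v$, the dimensions of the neighbors, counted with multiplicity, add up to $\delta\dim v$.

Since $\Gamma$ properly contains the affine diagram $D_4^{(1)}$, we have $\delta=q+q^{-1}$ with $q>1$. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$. The dimensions of $A,B,C_j,D$ are respectively
$$a=[n+1],\qquad b=[n],\qquad c=a/\delta,\qquad d=[n+2]-2c.$$
The dimension equation at $A$ and the identity $[n+1]^2-[n][n+2]=1$ give
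$$b+d=(\delta^2-2)c>2c,\qquad a^2-b(d+2c)=1. \tag{2.1}$$

**Lemma 2.1.** *The dual graph $\Gamma'$ is also a translated extension of $\mathcal Q^\bullet$, with the same $n$.*

*Proof.* The two graphs have the same supertransitivity, and duality is a depth-preserving bijection between their odd vertices. The class of $A$ is an integer combination of the words $(X\bar X)^kX$, so $A\bar XX\cong X\bar XA$. Taking duals, there are as many paths of length two from $\bar A$ to $\bar P$ in $\Gamma'$ as from $A$ to $P$ in $\Gamma$.

For $P=A$ there are four such paths. So the squared multiplicities of the edges from $\bar A$ to depth $n+1$ add up to 3, and there are three simple edges. For $P=Y$ there is one path, and $\bar Y$ is the only vertex at depth $n+2$. So just one of the three vertices at depth $n+1$ continues, by a simple edge. □

We mark the even vertices of $\Gamma'$ with hats. Thus $\hat B,\hat C_j,\hat D$ have dimensions $b,c,d$.

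We recall the connection of the subfactor. For odd vertices $P,Q$ of $\Gamma$, the space $\operatorname{Hom}(\bar Q,\bar XP\bar X)$ has two orthonormal bases. They consist of the composites of isometries
$$\bar Q\to\bar Xv\to\bar XP\bar X\qquad\text{and}\qquad \bar Q\to w\bar X\to\bar XP\bar X, \tag{2.2}$$
where $v$ and $w$ are even vertices of $\Gamma$ and $\Gamma'$. We omit edge labels, since all the entries we use involve only simple edges. The connection is the family of unitary change of basis matrices $U^{P,Q}=(U^{P,Q}_{v,w})$. A *gauge transformation* rescales the isometries in (2.2) by independent phases. *Biunitarity* says that for fixed $v,w$ the matrix
$$V^{v,w}_{P,Q}=\sqrt{\frac{\dim P\,\dim Q}{\dim v\,\dim w}}\;U^{P,Q}_{v,w}$$
is also unitary. Its rows are the $P$ adjacent to $v$ with $\bar P$ adjacent to $\bar w$. Its columns are the $Q$ adjacent to $\bar v$ with $\bar Q$ adjacent to $w$.

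The *branch matrix* $U=U^{A,A}$ has rows $B,D,C_1,C_2$ and columns $\hat B,\hat D,\hat C_1,\hat C_2$, in that order. Unless $(v,w)$ is $(B,\hat B)$ or $(D,\hat D)$, either one of $v,w$ is univalent or their depths differ by two. In both cases $V^{v,w}$ is 1-by-1, so
$$a|U_{v,w}|=\sqrt{\dim v\,\dim w}.$$
The first row has norm one, so (2.1) gives $a|U_{B,\hat B}|=1$. Choose the gauge so that the first row and column are positive. Then
$$aU=\begin{pmatrix}
1&\sqrt{bd}&\sqrt{bc}&\sqrt{bc}\\
\sqrt{bd}&z&\sqrt{cd}\,\zeta_1&\sqrt{cd}\,\zeta_2\\
\sqrt{bc}&\sqrt{cd}\,\eta_1&c\,\xi_{11}&c\,\xi_{12}\\
\sqrt{bc}&\sqrt{cd}\,\eta_2&c\,\xi_{21}&c\,\xi_{22}
\end{pmatrix},$$
where the $\eta_j,\zeta_k,\xi_{jk}$ have modulus one.

The next lemma and the first step of its proof come from [IJMS12, Lemma 3.1]. We finish with a factorization and the triangle inequality.

**Lemma 2.2.** *We have $z=-1$, $\eta_2=-\eta_1$, $\zeta_2=-\zeta_1$ and $b=d$.*

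*Proof.* The first two columns are orthogonal, as are the first two rows, so
$$c(\eta_1+\eta_2)=-(1+z)=c(\zeta_1+\zeta_2).$$
It suffices to show $z=-1$, since comparing the norms of the first two rows then gives $b=d$. Pairing row $C_j$ with the first two rows gives
$$1+d\eta_j+c(\xi_{j1}+\xi_{j2})=0, \tag{2.3}$$
$$b+\eta_j\bar z+c(\xi_{j1}\bar\zeta_1+\xi_{j2}\bar\zeta_2)=0. \tag{2.4}$$

Suppose $z\ne-1$. Two unit complex numbers are determined up to order by their sum, if it is nonzero. So after relabeling the $\hat C_j$ we have $\zeta_j=\eta_j$. For $\{j,k\}=\{1,2\}$, subtract $\eta_k$ times (2.4) from (2.3):
$$1-\eta_1\eta_2\bar z+d\eta_j-b\eta_k+c\,\xi_{jj}\bar\eta_j(\eta_j-\eta_k)=0.$$
The difference of these two equations is
$$(\eta_1-\eta_2)\bigl(b+d+c(\xi_{11}\bar\eta_1+\xi_{22}\bar\eta_2)\bigr)=0.$$
Since $b+d>2c$, we get $\eta_1=\eta_2$. Orthogonality of the last two rows now reads
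$$b+d+c(\xi_{11}\bar\xi_{21}+\xi_{12}\bar\xi_{22})=0,$$
which contradicts $b+d>2c$. □

**Corollary 2.3.** *Both principal graphs are $nn11$. Along each long arm the dimensions are $[n],[n-1],\dots,[1]$.*

*Proof.* Suppose a vertex $v$ of dimension $[k]$, with $k\ge1$, is joined to one of dimension $[k+1]$. The far ends of the other edges at $v$ have total dimension $\delta[k]-[k+1]=[k-1]$. Each of them is adjacent to $v$, so has dimension at least $[k]/\delta$. But
$$\delta[k-1]=[k]+[k-2]<2[k],$$
so there is at most one such edge. There is none if $k=1$. If $k>1$ there is exactly one, and it leads to a vertex of dimension $[k-1]$. Apply this repeatedly, starting at $D$ or $\hat D$, which have dimension $[n]$. □

*Remark.* Corollary 2.3 also follows from Lemma 2.2 and the stability theorem of [Pop95, BP14]. For commuting squares on four-armed stars, including $nn11$, see [Sch90, BC25].

## 3. Divisibility

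In this section we prove Theorems 1.2 and 1.3. The idea is to look at the eigenvalue zero of the graph, whose eigenvectors are integral and easy to write down. Divisibility is always meant in the ring of all algebraic integers.

Let $K$ be the complexified Grothendieck ring of a fusion category. It is a semisimple algebra. For an irreducible representation $E$ of $K$, put $\alpha_E=\sum_v\operatorname{Tr}_E(v)\,\bar v$, summing over simple objects. This element acts by a nonzero scalar $f_E$ on $E$, and by zero on the other irreducible representations. The scalar $f_E$ is the *formal codegree* of $E$.

**Theorem 3.1** (Ostrik [Ost15, Theorem 2.13 and Corollary 2.14]). *In a spherical fusion category of global dimension $\Delta=\sum_v(\dim v)^2$, each $\Delta/f_E$ is the dimension of a simple object of the Drinfeld center. In particular, it is an algebraic integer.*

We use a consequence that involves only the principal graph.

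**Corollary 3.2.** *For a finite depth subfactor, let $\Delta$ be the sum of the squared dimensions of the even vertices of the principal graph. Let $\mu$ be the squared length of the orthogonal projection of the initial vertex onto the kernel of the adjacency matrix. Then $\mu\Delta$ is an algebraic integer.*

*Proof.* Take $K$ for the category of $N$-$N$ bimodules, with the even vertices as an orthonormal basis. Let $\tau(y)$ be the coefficient of $1$ in $y\in K$. Since $1=\sum_E\alpha_E/f_E$ and $\tau(\alpha_Ey)=\operatorname{Tr}_E(y)$, we have $\tau=\sum_E\operatorname{Tr}_E/f_E$.

Right multiplication by $X\bar X$ is the square of the adjacency matrix, restricted to the even vertices. The orthogonal projection onto its kernel is a polynomial in this operator, so it is right multiplication by an idempotent $e\in K$. Hence
$$\mu\Delta=\tau(e)\Delta=\sum_E\operatorname{Tr}_E(e)\,\frac{\Delta}{f_E},$$
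and the trace of an idempotent is an integer. □

We return to the subfactor of Section 2 and put $n=2m-1$ and $x=\delta^2-2$. Since $b=d$, equation (2.1) becomes
$$xc=2b,\qquad \delta^2c^2-b(b+2c)=1. \tag{3.1}$$
The graph is finite, so $\delta,x,b,c$ and $\Delta$ are algebraic integers.

**Lemma 3.3.** *We have*
$$\mu=\frac1{2m}+\frac1{2m+2}\qquad\text{and}\qquad(\delta^2-4)\Delta=4(bc-m).$$

*Proof.* A vector on the even vertices lies in the kernel when its entries around each odd vertex add up to zero. So it alternates in sign along the $m$ even vertices of each long arm. It is determined by its entries at $B,D,C_1,C_2$, which need only add up to zero. The choices
$$(1,-1,0,0),\qquad(1,1,-1,-1),\qquad(0,0,1,-1)$$
give an orthogonal basis, with squared lengths $2m$, $2m+2$ and $2$. Their entries at the initial vertex are $\pm1$, $\pm1$ and $0$. This gives $\mu$.

By Corollary 2.3, $\Delta=2c^2+2\sum_{k=1}^m[2k-1]^2$. Also $[4m]=[2m]([2m+1]-[2m-1])=2ac$. Therefore
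$$(\delta^2-4)\sum_{k=1}^m[2k-1]^2=\sum_{k=1}^m\bigl(q^{4k-2}+q^{2-4k}-2\bigr)=\frac{[4m]}{[2]}-2m=2c^2-2m.$$
So $(\delta^2-4)\Delta=2xc^2-4m=4bc-4m$. □

*Proof of Theorem 1.2.* By Corollary 3.2 and Lemma 3.3,
$$\frac{\Delta}{2m}=(m+1)\mu\Delta-\Delta$$
is an algebraic integer. Multiplying by $\delta^2-4$ shows that $m\mid 2bc$.

Next, $b$ is a unit. It is coprime to $c$ by (3.1). It is coprime to $x$ because the recursion $[k+2]=x[k]-[k-2]$, started from $[\pm1]=\pm1$, gives $b\equiv\pm1\pmod x$. So $b$ is coprime to its own multiple $xc=2b$, and is a unit.

It follows that $m\mid2c$ and $c\mid2$, so $m\mid4$. Suppose $m=4$. Then $2\mid c$, and $x\cdot(c/2)=b$ shows that $x$ is a unit. But $c=[8]/[2]=x^3-2x$, so $2\mid x^3$, a contradiction.

Since $m\ge2$, we conclude that $m=2$ and $n=3$. Now $c=x$ and $b=x+1$, so (3.1) reads $x^2=2x+2$. Thus $x=1+\sqrt3$ and $\delta^2=3+\sqrt3$. □

*Proof of Theorem 1.3.* The graph is 3311. Call its vertex at depth 6 $g$. Then $1,g$ have dimension 1, while $B,D$ have dimension $2+\sqrt3$ and $C_1,C_2$ have dimension $1+\sqrt3$.

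Since $C_1X\cong C_2X$ is simple, Frobenius reciprocity shows that $\operatorname{Hom}(X\bar X,\bar C_1C_j)$ is one-dimensional. As $X\bar X=1\oplus B$, the product $\bar C_1C_1$ contains $1$ but not $B$, and $\bar C_1C_2$ contains $B$ but not $1$. Both have dimension $4+2\sqrt3$.

Suppose $\bar C_1=C_2$. The self-dual object $\bar C_1C_1$ then contains $C_1$ and $C_2$ equally often, and its dimension forces
$$\bar C_1C_1=1\oplus g\oplus C_1\oplus C_2.$$
In particular $C_2\subset C_2\bar C_2$, so $C_2\subset C_2C_2=\bar C_1C_2$. By dimension,
$$\bar C_1C_2=B\oplus C_2\oplus g.$$
Since $g$ occurs in both products, the simple object $C_1g$ is isomorphic to both $C_1$ and $C_2$, a contradiction. □

The same argument applies to $\Gamma'$. Duality preserves depth and dimension, so every even vertex of either graph is self-dual.

## 4. Uniqueness of the GHJ subfactor

In this section both graphs are 3311. The vertices $g$ and $\hat g$ at depth 6 have dimension one, so they are invertible. They give a symmetry of the branch matrix, which leaves only two possibilities for it up to relabeling. Symmetries of connections of this kind are familiar from the orbifold construction; see [EK98].

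### 4.1. A symmetry of the branch matrix

Write $\eta=\eta_1=-\eta_2$ and $\zeta=\zeta_1=-\zeta_2$. By Lemma 2.2, equations (2.3) and (2.4) give
$$-2c\,\xi_{jk}=1+b\eta_j+\zeta_k(b-\eta_j). \tag{4.1}$$
So $\eta$ and $\zeta$ determine $U$.

Left multiplication by $g$ is an automorphism of $\Gamma$ taking $1$ to $g$. It fixes $A$ and exchanges the long arms, and it either fixes or exchanges $C_1,C_2$. The same holds for $\hat g$ on $\Gamma'$.

**Lemma 4.1.** *If $g$ exchanges $C_1,C_2$ then $\eta^2=1$, and otherwise $\eta^2=-1$. The same holds for $\hat g$ and $\zeta$.*

*Proof.* We have $gA\cong A$ and $\hat g\bar A\cong\bar A$. We also have $\hat g\bar X\cong\bar Xg$, since both are $\bar Y$. Tensoring on the left by $\hat g$ and applying these isomorphisms gives a unitary
$$\operatorname{Hom}(\bar A,\bar XA\bar X)\to\operatorname{Hom}(\hat g\bar A,\hat g\bar XA\bar X)\cong\operatorname{Hom}(\bar A,\bar XgA\bar X)\cong\operatorname{Hom}(\bar A,\bar XA\bar X).$$
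It takes a map factoring through $v\subset A\bar X$ to one factoring through $gv$. It takes a map factoring through $w\subset\bar XA$ to one factoring through $\hat gw$. Thus it permutes both bases (2.2) up to phases, and
$$U_{gv,\hat gw}=\lambda_v\kappa_wU_{v,w}$$
for some phases $\lambda_v,\kappa_w$.

Put $r(v)=U_{v,\hat D}/U_{v,\hat B}$. Since $\hat g$ exchanges $\hat B$ and $\hat D$, the product $r(v)r(gv)=\kappa_{\hat B}/\kappa_{\hat D}$ does not depend on $v$. At $v=B$ it is $b\cdot(-1/b)=-1$. At $v=C_1$ it is $-\eta^2$ if $gC_1=C_2$, and $\eta^2$ if $gC_1=C_1$. This proves the claim for $\eta$. For $\zeta$, exchange the roles of rows and columns. □

**Corollary 4.2.** *We have $\zeta^2=-\eta^2$. Hence exactly one of $g,\hat g$ exchanges the two univalent vertices at depth 4 of its graph.*

*Proof.* By (4.1) and $|\xi_{11}|=|\xi_{12}|$, the number
$$\zeta\,\frac{b-\eta}{1+b\eta}$$
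is purely imaginary. If $\eta=\pm1$, the fraction is real and nonzero, so $\zeta=\pm i$. If $\eta=\pm i$, the fraction equals $-\eta$, so $\zeta=\pm1$. □

### 4.2. Uniqueness

**Lemma 4.3.** *The branch matrix determines the connection up to gauge.*

*Proof.* The entries outside $U$ are $U^{X,A}_{B,\hat B}$ and $U^{A,X}_{B,\hat B}$, the 2-by-2 matrix $U^{X,X}$, and their counterparts on the other long arm. Note that a 2-by-2 unitary with positive off-diagonal entries is determined by either diagonal entry.

The 2-by-2 matrix $V^{B,\hat B}$ has $(A,A)$ entry $1/b<1$, so its off-diagonal entries are nonzero. Rescaling the isometries $B\to X\bar X$ and $\bar X\to\bar XB$ makes them positive and does not change $U$. This determines $V^{B,\hat B}$, and in particular $U^{X,X}_{B,\hat B}=-1/\delta$.

Now rescale $1\to X\bar X$ and $\hat1\to\bar XX$ to make the off-diagonal entries of $U^{X,X}$ positive. This determines $U^{X,X}$ and changes no entry already fixed. The other arm is treated in the same way, with $D,Y,g$ in place of $B,X,1$. □

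*Proof of Theorem 1.4.* By Ocneanu's theorem [Ocn88, EK98], the standard invariant of a finite depth subfactor is determined by its based principal graphs, their dual data, and the gauge class of its connection. Here the graphs and dual data were determined in Section 3.

Suppose $g$ exchanges $C_1,C_2$. Then $\eta=\pm1$ and $\zeta=\pm i$ by Lemma 4.1 and Corollary 4.2. Relabeling the $C_j$ negates $\eta$, and relabeling the $\hat C_j$ negates $\zeta$, so we may take $(\eta,\zeta)=(1,i)$. By (4.1) and Lemma 4.3, there is at most one planar algebra of this kind.

Passing to the dual exchanges the roles of $g$ and $\hat g$. So by Corollary 4.2, for any 3311 planar algebra, either it or its dual is of this kind, and not both. Hence there are at most two, and neither is self-dual. The GHJ subfactor has principal graph 3311 [GHJ89, Oka91], so it and its dual are the two. □

## References

[AH99] M. Asaeda and U. Haagerup, Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$, *Comm. Math. Phys.* 202 (1999).

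[AMP23] N. Afzaly, S. Morrison and D. Penneys, The classification of subfactors with index at most $5\frac14$, *Mem. Amer. Math. Soc.* 284 (2023). arXiv:1509.00038.

[BC25] D. Bisch and J. Cáceres, New hyperfinite subfactors with infinite depth. arXiv:2509.00227.

[BMPS12] S. Bigelow, S. Morrison, E. Peters and N. Snyder, Constructing the extended Haagerup planar algebra, *Acta Math.* 209 (2012).

[BP14] S. Bigelow and D. Penneys, Principal graph stability and the jellyfish algorithm, *Math. Ann.* 358 (2014). arXiv:1208.1564.

[CMS11] F. Calegari, S. Morrison and N. Snyder, Cyclotomic integers, fusion categories, and subfactors, *Comm. Math. Phys.* 303 (2011).

[EK98] D. E. Evans and Y. Kawahigashi, *Quantum Symmetries on Operator Algebras*, Oxford University Press, 1998.

[GHJ89] F. Goodman, P. de la Harpe and V. F. R. Jones, *Coxeter Graphs and Towers of Algebras*, Springer, 1989.

[Han11] R. Han, A construction of the "2221" planar algebra. arXiv:1102.2052.

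[IJMS12] M. Izumi, V. F. R. Jones, S. Morrison and N. Snyder, Subfactors of index less than 5, part 3: quadruple points, *Comm. Math. Phys.* 316 (2012). arXiv:1109.3190.

[Izu01] M. Izumi, The structure of sectors associated with Longo-Rehren inclusions II, *Rev. Math. Phys.* 13 (2001).

[JMS14] V. F. R. Jones, S. Morrison and N. Snyder, The classification of subfactors of index at most 5, *Bull. Amer. Math. Soc.* 51 (2014). arXiv:1304.6141.

[Kaw95] Y. Kawahigashi, Classification of paragroup actions on subfactors, *Publ. RIMS* 31 (1995).

[MPPS12] S. Morrison, D. Penneys, E. Peters and N. Snyder, Subfactors of index less than 5, part 2: triple points, *Internat. J. Math.* 23 (2012). arXiv:1007.2240.

[MS12] S. Morrison and N. Snyder, Subfactors of index less than 5, part 1: the principal graph odometer, *Comm. Math. Phys.* 312 (2012). arXiv:1007.1730.

[Ocn88] A. Ocneanu, Quantized groups, string algebras and Galois theory for algebras, in *Operator Algebras and Applications*, Vol. 2, Cambridge University Press, 1988.

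[Oka91] S. Okamoto, Invariants for subfactors arising from Coxeter graphs, in *Current Topics in Operator Algebras*, World Scientific, 1991.

[Ost15] V. Ostrik, Pivotal fusion categories of rank 3, *Mosc. Math. J.* 15 (2015). arXiv:1309.4822.

[Pen15] D. Penneys, Chirality and principal graph obstructions, *Adv. Math.* 273 (2015). arXiv:1307.5890.

[Pop90] S. Popa, Classification of subfactors: the reduction to commuting squares, *Invent. Math.* 101 (1990).

[Pop95] S. Popa, An axiomatization of the lattice of higher relative commutants of a subfactor, *Invent. Math.* 120 (1995).

[PT12] D. Penneys and J. Tener, Subfactors of index less than 5, part 4: vines, *Internat. J. Math.* 23 (2012). arXiv:1010.3797.

[Sch90] J. K. Schou, *Commuting squares and index for subfactors*, Ph.D. thesis, 1990. arXiv:1304.5907.
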